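\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\girth}{girth}

\title{A short proof of embeddability for box spaces of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Khukhro proved that the derived $m$-series of a finitely generated free group defines a box space which coarsely embeds into Hilbert space, extending the case $m=2$ due to Arzhantseva, Guentner and \v{S}pakula. We give a short, self-contained proof for all $m\geq 2$. The embedding is explicit, and the one estimate it requires is obtained by extending a forest to a spanning tree. The argument applies to the homology covers of any sequence of finite connected graphs with girth tending to infinity, and the modulus may vary along the sequence.
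\end{abstract}

\section*{Introduction}

A map between metric spaces is a \emph{coarse embedding} if distances in the image are large precisely when distances in the domain are large.

\begin{definition}
A map $F:Y\longrightarrow Z$ of metric spaces is a \emph{coarse embedding} if
$$\rho_-(d_Y(x,y))\leq d_Z(F(x),F(y))\leq \rho_+(d_Y(x,y))\qquad (x,y\in Y)$$
for some non-decreasing functions $\rho_\pm:\mathbb{R}_+\longrightarrow\mathbb{R}_+$ which tend to infinity. We call $Y$ \emph{embeddable} if there is such a map with $Z$ a Hilbert space.
\end{definition}

Yu \cite{Yu} proved the coarse Baum--Connes conjecture for embeddable spaces of bounded geometry, and introduced \emph{property A} as a sufficient condition for embeddability. Spaces which separate the two notions can be built from finite quotients of groups.

A \emph{coarse disjoint union} of finite metric spaces $Y_n$ is the set $\sqcup_n Y_n$ with any metric which extends the given ones and satisfies $d(Y_n,Y_k)\rightarrow\infty$ as $n+k\rightarrow\infty$ with $n\neq k$. When the diameters tend to infinity, as they will here, this includes the convention of \cite{Khu} that $d(Y_n,Y_k)$ exceeds both diameters.

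\begin{definition}
Let $G$ be a group with a finite generating set, and let $\{N_i\}$ be a decreasing sequence of finite index normal subgroups with trivial intersection. The \emph{box space} $\Box_{\{N_i\}}G$ is the coarse disjoint union of the Cayley graphs of the groups $G/N_i$ with respect to the images of the generators.
\end{definition}

A box space of $G$ has property A exactly when $G$ is amenable \cite[Proposition 11.39]{Roe}. An embeddable box space of a non-abelian free group is therefore an embeddable space of bounded geometry without property A. Nowak \cite{Now} had separated the two notions among locally finite spaces, and the first example of bounded geometry was a box space found by Arzhantseva, Guentner and \v{S}pakula \cite{AGS}. It comes from the following series with $m=2$.

\begin{definition}
Fix an integer $m\geq 2$. For a group $H$, let $\Theta(H)=[H,H]H^m$ be the subgroup generated by all commutators and all $m$th powers. The \emph{derived $m$-series} of $G$ is given by $G_1=G$ and $G_{i+1}=\Theta(G_i)$.
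\end{definition}

\begin{thm}[\cite{AGS} for $m=2$, \cite{Khu} for $m\geq 3$]
If $G$ is a finitely generated free group and $\{G_i\}$ is its derived $m$-series, where $m\geq 2$, then $\Box_{\{G_i\}}G$ is embeddable.
\end{thm}

Khukhro deduces this from a theorem on $\mathbb{Z}_m$-homology covers of graphs whose girth tends to infinity \cite[Theorem 4]{Khu}. There, each graph must remain connected when any edge is removed, and all of its edges must be avoided by the same number of spanning trees. We give a short proof of that theorem which needs neither assumption and treats all $m\geq 2$ at once (Theorem \ref{Main}). The result above follows as Corollary \ref{Box}. The only facts we quote in the proofs are textbook ones about fundamental groups and covers of graphs.

\section*{Outline}

Let $\widetilde{X}$ be the $\mathbb{Z}_m$-homology cover of a finite graph $X$. The strategy, due to \cite{AGS}, is to find a metric on $\widetilde{X}$ which is easy to embed and which agrees with the graph metric below the girth of $X$. The work lies in proving this agreement. For $m=2$, the authors of \cite{AGS} use a wall metric, and rearrange shortest paths in four separate cases. Ostrovskii \cite{Ost} analyses the same shortest paths by means of Euler trails, obtaining finer estimates. For $m\geq 3$, Khukhro \cite{Khu} averages word metrics on $\oplus^r\mathbb{Z}_m$ over all spanning trees of $X$, and embeds the result using a theorem of Nowak \cite{Now} and the embeddability of $\ell^1$. She compares the two metrics through a case analysis of the repeated edges of a projected geodesic, using the boundary operator modulo $m$.

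We do not need to know anything about the shape of geodesics. Label each vertex of $\widetilde{X}$ by the number of times, with sign and modulo $m$, that a path leading to it passes over each edge of $X$. The Hamming distance between labels is the square of a Hilbert space distance. If two labels differ on fewer than $\girth(X)$ edges, then these edges form a forest, and \emph{we choose a spanning tree containing this forest}. The two vertices then lie in the same lift of the tree, where the Hamming distance is just the length of the path between them.

The labels themselves are not new. They are the modulo $m$ version of the flows which describe the Magnus embedding (see \cite{MRUV}). For $m=2$ their Hamming distance is the wall metric of \cite[Proposition 3.10]{AGS}, and they give the embedding used in \cite{Ost}. For general $m$ the same counts enter the definition of the metric in \cite{Khu}, and Lemma 2 there shows that they determine the endpoint of a lifted path. A spanning tree is chosen to avoid one given edge in \cite[Lemma 3.3]{AGS}. The simplification here comes from choosing the tree to suit the given pair of vertices, and from counting the edges on which the labels differ instead of averaging over trees.

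\section*{Covers and the Hamming metric}

Our graphs are finite and connected, and contain at least one cycle. Loops and multiple edges are allowed, and give cycles of length $1$ and $2$. The \emph{girth} is the least length of a cycle. Let $X$ be such a graph, with edge set $E(X)$, and orient each edge.

The \emph{$\mathbb{Z}_m$-homology cover} $\pi:\widetilde{X}\longrightarrow X$ is the connected cover associated with the finite index characteristic subgroup $\Theta(\pi_1(X))$. We write $d$ for the graph metric on its vertices. We use two standard facts \cite[Sections 1.3 and 1.A]{Hat}.
\begin{description}
\item[$(1)$] For any vertex $x$ of $\widetilde{X}$, a closed path at $\pi(x)$ lifts to a closed path at $x$ if and only if its class lies in $\Theta(\pi_1(X,\pi(x)))$.
\item[$(2)$] For any spanning tree $T$ and vertex $v$ of $X$, the group $\pi_1(X,v)$ has a free basis indexed by the edges outside $T$. A closed path at $v$ represents the word which records its crossings of these edges, with signs.
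\end{description}

For a path $p$ in $X$, define $c(p):E(X)\longrightarrow\mathbb{Z}_m$ by letting $c(p)(e)$ be the number of forward crossings of $e$ minus the number of backward crossings, modulo $m$. This is additive under concatenation, changes sign under reversal and ignores backtracks. It therefore defines a homomorphism $\pi_1(X,v)\longrightarrow\mathbb{Z}_m^{E(X)}$, which must kill commutators and $m$th powers. By (1), $c$ vanishes on the projection of every closed path in $\widetilde{X}$.

Fix a base vertex of $\widetilde{X}$. We may now define the \emph{label} of a vertex $x$ to be $c_x=c(\pi(p))$, where $p$ is any path from the base vertex to $x$. Then
\begin{equation}\label{Diff}
c_y-c_x=c(\pi(p))\quad\text{for every path $p$ from $x$ to $y$ in $\widetilde{X}$.}\tag{$*$}
\end{equation}
The \emph{Hamming distance} between two vertices is
$$d_H(x,y)=|\{e\in E(X): c_x(e)\neq c_y(e)\}|.$$

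\begin{Prop}\label{Compare}
For all vertices $x,y$ of $\widetilde{X}$ we have $d_H(x,y)\leq d(x,y)$, with equality if $d_H(x,y)<\girth(X)$.
\end{Prop}

\begin{proof}
Let $D$ be the set of edges on which $c_x$ and $c_y$ differ, and let $p$ be any path from $x$ to $y$. By \eqref{Diff}, $D$ is the support of $c(\pi(p))$. In particular $p$ has length at least $|D|$, and so $d_H(x,y)\leq d(x,y)$.

Suppose that $|D|<\girth(X)$. Then $D$ contains no cycle, so it extends to a spanning tree $T$ of $X$. Let $q$ be the simple path in $T$ from $\pi(x)$ to $\pi(y)$. Both $c(\pi(p))$ and $c(q)$ vanish outside $T$. By (2), the closed path $\pi(p)q^{-1}$ thus represents a word in which every generator has exponent sum divisible by $m$. Modulo commutators such a word is a product of $m$th powers, so by (1) this closed path lifts to a closed path at $x$. In other words, $q$ lifts to a path from $x$ to $y$.

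Applying \eqref{Diff} to this lift gives $c_y-c_x=c(q)$. As $q$ is simple, $c(q)$ equals $\pm1\neq 0$ on the edges of $q$ and vanishes elsewhere. Hence $d_H(x,y)$ is the length of $q$, which is at least $d(x,y)$.
\end{proof}

The labels also give a quick proof of the familiar fact that passing to the homology cover increases girth.

\begin{Lemma}\label{Girth}
We have $\girth(\widetilde{X})\geq 2\girth(X)$.
\end{Lemma}

\begin{proof}
A cycle in $\widetilde{X}$ projects to a closed path $p$ of the same length without backtracks. Such a path cannot lie in a tree, so it uses at least $\girth(X)$ distinct edges. Since $c(p)=0$, it crosses each of them at least twice.
\end{proof}

\section*{Box spaces}

We first treat arbitrary sequences of graphs. In the following statement the diameters of the covers tend to infinity, since $\widetilde{X}_n$ has diameter at least that of $X_n$, which is at least $(\girth(X_n)-1)/2$.

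\begin{Thm}\label{Main}
Let $\{X_n\}$ be finite connected graphs with $\girth(X_n)\rightarrow\infty$, let $m_n\geq 2$ be integers, and let $\widetilde{X}_n$ be the $\mathbb{Z}_{m_n}$-homology cover of $X_n$. Then the coarse disjoint union $Y=\sqcup_n\widetilde{X}_n$ is embeddable.
\end{Thm}

\begin{proof}
Send each vertex to the characteristic function of the graph of its label. That is, define
$$F:Y\longrightarrow\ell^2\Big(\bigsqcup_n E(X_n)\times\mathbb{Z}_{m_n}\Big),\qquad F(x)=\sum_{e\in E(X_n)}\delta_{(e,c_x(e))}\quad (x\in\widetilde{X}_n).$$
Put $\Delta(x,y)=\frac12\|F(x)-F(y)\|^2$. For $x\in\widetilde{X}_n$ and $y\in\widetilde{X}_k$ we have
$$\Delta(x,y)=\begin{cases} d_H(x,y) & \text{if } n=k,\\ \frac12\big(|E(X_n)|+|E(X_k)|\big) & \text{if } n\neq k.\end{cases}$$

Fix $R>0$, and consider the pairs $(x,y)$ with $d(x,y)\leq R$ or $\Delta(x,y)\leq R$. The components of $Y$ are finite, the distances between them tend to infinity, and $|E(X_n)|\geq\girth(X_n)\rightarrow\infty$. So, with finitely many exceptions, these pairs have $x$ and $y$ in a single component $\widetilde{X}_n$ with $\girth(X_n)>R$. For such a pair, Proposition \ref{Compare} gives first $d_H(x,y)\leq R$ and then $\Delta(x,y)=d(x,y)\leq R$. It follows that, for every $R$, the function $\Delta$ is bounded on $\{d\leq R\}$ and the function $d$ is bounded on $\{\Delta\leq R\}$. Since $Y$ is unbounded, the non-decreasing functions
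$$\rho_-(t)=\inf_{d(x,y)\geq t}\|F(x)-F(y)\|,\qquad \rho_+(t)=\sup_{d(x,y)\leq t}\|F(x)-F(y)\|$$
are therefore finite and tend to infinity, and $F$ is a coarse embedding.
\end{proof}

Now let $G$ be a non-trivial finitely generated free group. A change of generating set distorts the metrics on all quotients by one bi-Lipschitz constant, so we may work with a free basis $S$. For a finite index normal subgroup $N$, let $X(N)$ be the Cayley graph of $G/N$, with one edge from $g$ to $gs$ for each $g\in G/N$ and $s\in S$. This is the cover of the bouquet of $|S|$ circles with fundamental group $N$, and its girth is the length of a shortest non-trivial element of $N$. The subgroup $\Theta(N)$ is again normal and of finite index in $G$, and $X(\Theta(N))$ is the $\mathbb{Z}_m$-homology cover of $X(N)$.

\begin{Corollary}\label{Box}
For every finitely generated free group $G$ and every $m\geq 2$, the box space of $G$ defined by its derived $m$-series $\{G_i\}$ is embeddable.
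\end{Corollary}

\begin{proof}
We may assume that $G$ is non-trivial. Each $X(G_{i+1})$ is the $\mathbb{Z}_m$-homology cover of $X(G_i)$, so Lemma \ref{Girth} gives $\girth(X(G_i))\geq 2^{i-1}$. In particular $\cap_i G_i$ is trivial and the box space is defined. By Theorem \ref{Main}, $\sqcup_{i\geq 1}X(G_{i+1})$ is embeddable. The box space has just one more point, namely $G/G_1$, and adding a point does not affect embeddability.
\end{proof}

More generally, for any box space $\Box_{\{N_i\}}G$ of a finitely generated free group, the girth of $X(N_i)$ tends to infinity, and so $\Box_{\{\Theta(N_i)\}}G$ is embeddable. This form of the result appears in \cite[Section 3.2]{DK}. Theorem \ref{Main} yields it with no condition on spanning trees to verify.

\end{document}
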